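\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\eq#1{{Eq.~(\ref{#1})}}
\def \lp {\ell_0}
\def\DM{\mathrm{d}}
\def\Vcl{V_{\rm cl}}
\def\dlow{\underline{d}}
\def\dup{\overline{d}}
\title{Positivity and the classical limit force four-dimensional spacetime with zero point length to be two-dimensional at the Planck scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
\noindent A zero point length $\lp$ can be built into spacetime through a non-local effective metric, the qmetric. Padmanabhan, Chakraborty and Kothawala found that, in Euclidean signature and for the modified interval $\sigma^2+\lp^2$, small volumes then scale with dimension two. Other modifications of the interval give any other positive dimension. We leave the modification arbitrary and work in Lorentzian signature, on any smooth $D$-dimensional background. Let $d$ be the short distance exponent of the volume of a causal diamond. We prove that positivity of the regularized two-point function on triples of events implies $d\le 2$, and that the volume is classical at all mesoscopic scales if and only if $d\ge D-2$. Both bounds are sharp. Together they force $d=2$ when $D=4$, and they are incompatible when $D\ge5$. In four dimensions, if the modified interval has a finite slope at coincidence, the whole crossover is universal: $V\simeq(2\pi/3)\,\ell^2(\ell^2+\ell_*^2)$ with $\ell_*^2\propto\lp^2\ln(L/\lp)$, where the infrared scale $L$ is the size of the region in which the qmetric is constructed.
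\end{abstract}

Many arguments combining quantum theory with gravity point to a lower bound $\lp$ on spacetime intervals, of the order of the Planck length \cite{zpl}. Its consequences can be explored without a complete theory. One replaces the squared geodesic interval $\sigma^2(x,x')$ by a function $\mathcal F(\sigma^2)$ with $\mathcal F(0)=\lp^2$, and constructs a bitensor $q_{ab}(x,x')$, the \textit{qmetric}, whose geodesic interval is $\mathcal F$ \cite{dk,sk}. Padmanabhan, Chakraborty and Kothawala \cite{pck} used it to compute the volume of a Euclidean geodesic ball of radius $\ell$. For $\mathcal F=\sigma^2+\lp^2$, and to first order in the curvature, they found that the scaling changes from $\ell^D$ at large $\ell$ to $\ell^2$ at small $\ell$.

That calculation leaves two questions open. The first is the origin of the number two, which, as we shall see, comes from the choice of $\mathcal F$ and is not implied by $\lp\neq0$. The second is what happens in Lorentzian signature, where the events at a sub-Planckian interval from $x'$ extend all along the light cone. We answer the two together. Positivity limits how slowly $\mathcal F$ can leave its coincidence value, and the light cone limits how fast it can do so. In four dimensions the two limits meet, at dimension two.

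We first fix the setting. The background $g_{ab}$ is smooth, of dimension $D\ge3$, and $x'$ is a fixed base point. From now on $\sigma\ge0$ is the geodesic distance from $x'$, $n^a$ is the unit tangent to the geodesic, and $\epsilon=n^an_a=\pm1$. The modified distance is
\begin{equation}
\rho=\lp\sqrt{f_\epsilon(\sigma^2/\lp^2)};\qquad f_\epsilon(0)=1,\qquad \lim_{s\to\infty}\frac{f_\epsilon(s)}{s}=1 .
\label{rho}
\end{equation}
The functions $f_\pm$ are independent of $\lp$ and of the background. They are continuous on $[0,\infty)$ and have a continuous positive derivative on $(0,\infty)$. We assume no expansion at $s=0$, and no relation between the spacelike function $f_+$ and the timelike function $f_-$. In Euclidean signature only $f_+$ occurs. The qmetric for a general modification is \cite{sk}
\begin{equation}
q_{ab}=\frac{\rho^2}{\sigma^2}\left(\frac{\Delta}{\Delta_{\mathcal F}}\right)^{2/(D-1)}\left(g_{ab}-\epsilon n_an_b\right)+\epsilon\left(\frac{\DM\rho}{\DM\sigma}\right)^2n_an_b .
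\label{qmetric}
\end{equation}
Here $\Delta$ is the Van Vleck determinant, and $\Delta_{\mathcal F}$ is its value at distance $\rho$ along the same geodesic. (For analytic metrics this is the substitution $\sigma\to\rho$ in the series for $\Delta$, as in \cite{pck}.) We need four properties of this construction.

(1) In Riemann normal coordinates $X=\sigma n$ about $x'$, the background volume element is $J(X)\,\sigma^{D-1}\DM\sigma\,\DM n$. Here $\DM n$ is the invariant measure on unit vectors, and $J=1/\Delta$ is smooth and positive with $J(0)=1$. Taking the determinant of \eq{qmetric} gives, exactly,
\begin{equation}
\sqrt{|q|}\,\DM^DX=J(\rho n)\,\rho^{D-1}\DM\rho\,\DM n .
\label{element}
\end{equation}
The radial integral that we shall meet is $\int_{\lp}^{\rho(\sigma)}r^{D-1}\DM r=\lp^D\nu_\epsilon(\sigma/\lp)$, where
\begin{equation}
\nu_\epsilon(y)=\frac1D\left[f_\epsilon(y^2)^{D/2}-1\right];\qquad \nu\equiv\nu_++\nu_- .
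\end{equation}
These functions are increasing. They satisfy $\nu_\epsilon\sim[f_\epsilon(y^2)-1]/2$ as $y\to0$, and $\nu_\epsilon\sim y^D/D$ as $y\to\infty$.

(2) In Euclidean signature, let $\mathcal V(r)$ be the ordinary volume of the ball of radius $r$. As long as $\rho(\ell)$ is below the injectivity radius, \eq{element} shows that the ball $\sigma\le\ell$ has the qmetric volume
\begin{equation}
V_E(\ell)=\mathcal V(\rho(\ell))-\mathcal V(\lp),\qquad V_E(\ell)\sim\lp\mathcal V'(\lp)\,\nu_+(\ell/\lp)\quad(\ell\to0).
\label{euclid}
\end{equation}
For $f_+=1+s$, expanding $\mathcal V$ to first order in the curvature reproduces the formula of \cite{pck}.

(3) A zero point length by itself does not determine the dimension. For any $d>0$, the choice
\begin{equation}
f_\pm(s)=(1+s^{d/2})^{2/d},\qquad\text{that is,}\qquad\rho^d=\sigma^d+\lp^d ,
\label{family}
\end{equation}
satisfies all our assumptions and gives $\nu_\epsilon\sim y^d/d$. Hence $V_E$ scales as $\ell^d$. For $d=D$ the volume of a ball in flat space is not modified at all.

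(4) In Lorentzian signature the construction needs an infrared scale. Choose a unit timelike vector $u$ at $x'$ as the time axis, and write $X=(T,\mathbf X)$ and $|X|=|T|+|\mathbf X|$. The spacelike and timelike unit vectors are, respectively,
\begin{equation}
n=(\pm\sinh\chi,\ \omega\cosh\chi),\qquad n=(\pm\cosh\chi,\ \omega\sinh\chi),
\end{equation}
with rapidity $\chi\ge0$ and $\omega\in S^{D-2}$. In both cases $|X|=\sigma e^\chi$. Now \eq{element} involves the background at the point $\rho n$, and $|\rho n|\ge\lp e^\chi$. For a nearly null $X$, however small, this point lies far from $x'$, where the geodesic may have ended or passed a conjugate point. We therefore fix any $L>0$ for which $|X|\le L$ lies inside the normal chart, and use the qmetric where $|\rho n|\le L$. The largest rapidity that occurs is
\begin{equation}
\Lambda=\ln(L/\lp).
\end{equation}
The theorem below holds for every choice of $u$ and $L$.

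The Lorentzian counterpart of the ball is the background causal diamond $\mathcal D_\ell$ with tips $X=\pm\ell u$. In flat spacetime it is the set $|X|<\ell$. Its qmetric volume is
\begin{equation}
V(\ell)=\int_{\mathcal D_\ell,\ |\rho n|\le L}\sqrt{|q|}\,\DM^DX ,
\end{equation}
where the null cone, a set of measure zero, is left out. Let $\Vcl(\ell)$ be its ordinary volume. The effective dimension of \cite{pck} is $D_{\rm eff}=D+\DM\ln(V/\Vcl)/\DM\ln\ell$. For a general $f_\pm$ it can oscillate, so we use its mean over $\ln\ell$, that is, the corresponding difference quotient. Letting the lower end of the range go to zero, at fixed $\lp\ll L$, leads to the exponents
\begin{equation}
\dlow=\liminf_{\ell\to0}\frac{\ln V(\ell)}{\ln\ell},\qquad \dup=\limsup_{\ell\to0}\frac{\ln V(\ell)}{\ln\ell}.
\end{equation}
When they agree we call their common value $d$. If $D_{\rm eff}$ has a limit as $\ell\to0$, this limit is $d$.

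In place of an ansatz for $f_\pm$, we impose two physical requirements.

(P) \textit{Positivity.} The qmetric is designed so that the flat spacetime two-point function $G(\sigma^2)$ of a massless scalar becomes $G(\rho^2)$ \cite{dk,sk}. At spacelike separation this is proportional to $\rho^{2-D}$. We require that, for any three events on a spacelike straight line, the $3\times3$ matrix of its values be positive semidefinite. This says only that a linear combination of three field values has a non-negative variance.

(C) \textit{Classical limit.} At scales parametrically above $\lp$, volumes should be classical. Precisely, for every $0<a<1$ we require $V/\Vcl\to1$ as $\lp\to0$ along the mesoscopic scale $\ell=\lp^{1-a}L^a$, with the background and $L$ fixed.

\medskip
\noindent\textbf{Theorem.} \textit{The following statements hold at every event of every smooth Lorentzian spacetime with $D\ge3$, for all $f_\pm$ as above.}

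\textit{(a) Condition (P) implies that the slope $f_+'(0)$ exists in $(0,\infty]$ and that $\dup\le2$.}

\textit{(b) Condition (C) holds if and only if $\dlow\ge D-2$. If $\dlow<D-2$, put $a_*=1-2/(D-\dlow)$. Then, along $\ell=\lp^{1-a}L^a$, the ratio $V/\Vcl$ is unbounded for $0<a<a_*$ and tends to $1$ for $a_*<a<1$.}

\textit{(c) Consequently (P) and (C) imply}
\begin{equation}
D-2\le\dlow\le\dup\le2 .
\label{main}
\end{equation}
\textit{For $D=4$ the dimension $d$ exists and equals $2$, and the Euclidean volume $V_E$ has exponent $2$ as well. For $D\ge5$ no choice of $f_\pm$ satisfies both conditions.}

\textit{(d) Let $D=4$. Suppose that both slopes $f_\pm'(0)$ exist and are finite, and that $\kappa=[f_+'(0)+f_-'(0)]/2$ is positive, as it is under (P). Then}
\begin{equation}
V(\ell)=\frac{2\pi}{3}\,\ell^2\left(\ell^2+\ell_*^2\right)[1+o(1)];\qquad\ell_*^2=3\kappa\,\lp^2\ln(L/\lp),
\label{universal}
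\end{equation}
\textit{as $\lp\to0$ and $\ell\to0$, uniformly in the ratio $\ell/\lp$.}
\medskip

We begin with the geometry. Integrating $\DM n$ over $\omega$ and over the sign of $T$ leaves $m_\epsilon(\chi)\DM\chi$, where $m_+=2\Omega\cosh^{D-2}\chi$, $m_-=2\Omega\sinh^{D-2}\chi$, and $\Omega$ is the area of $S^{D-2}$. Put $z=\ell/\lp$ and
\begin{equation}
H_\alpha^\beta(z)=\sum_{\epsilon=\pm}\int_\alpha^\beta m_\epsilon(\chi)\,\nu_\epsilon(ze^{-\chi})\,\DM\chi .
\end{equation}
Below, $c$ and $C$ denote positive constants independent of $\ell$ and $\lp$. The appendix proves the following estimate, which contains all the effects of curvature. For every $0<\delta\le1/2$ there are $K\ge1$ and $0<\ell_1<L$ such that, whenever $\ell<\ell_1$ and $\Lambda>K$,
\begin{equation}
(1-\delta)H_0^{\Lambda-K}\big((1-\delta)z\big)\le\frac{V(\ell)}{\lp^D}\le(1+\delta)H_0^{\Lambda-K}\big((1+\delta)z\big)+C\,H_{\Lambda-K}^{\Lambda}(2z).
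\label{sandwich}
\end{equation}
It also shows that $\Vcl\sim c_D\ell^D$ as $\ell\to0$, where $c_D$ is the volume of the flat diamond $|X|<1$.

The weights obey $m_\epsilon\le Ce^{(D-2)\chi}$ for all $\chi\ge0$, and $m_\epsilon\ge ce^{(D-2)\chi}$ for $\chi\ge1$. Take $\delta=1/2$ and $\Lambda>K+2$. On the left of \eq{sandwich}, keep only the range $\Lambda-K-1\le\chi\le\Lambda-K$, in which $ze^{-\chi}/2\ge ze^{-\Lambda}=\ell/L$. On the right, use $\nu_\epsilon(2ze^{-\chi})\le\nu_\epsilon(2z)$. Since $\lp^De^{(D-2)\Lambda}=\lp^2L^{D-2}$, we obtain
\begin{equation}
c\,\lp^2L^{D-2}\,\nu(\ell/L)\le V(\ell)\le C\,\lp^2L^{D-2}\,\nu(2\ell/\lp).
\label{uvir}
\end{equation}
At fixed $\lp$, this shows that $\dlow$ and $\dup$ are the lower and upper limits of $\ln\nu(y)/\ln y$ as $y\to0$. They are thus independent of the background, and of $\lp$, $u$ and $L$.

To prove (a), write the normalized two-point function as
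\begin{equation}
w(\sigma)=f_+(\sigma^2/\lp^2)^{-(D-2)/2}=\cos\theta(\sigma),\qquad0\le\theta<\pi/2 .
\end{equation}
The angle $\theta$ increases with $\sigma$. Take three collinear events with gaps $\sigma_1$ and $\sigma_2$, and let $w_1,w_2,w_{12}$ be the values of $w$ at $\sigma_1,\sigma_2,\sigma_1+\sigma_2$. The determinant of the matrix in (P) is a positive multiple of
\begin{equation}
(1-w_1^2)(1-w_2^2)-(w_{12}-w_1w_2)^2 .
\end{equation}
It is non-negative, so $w_{12}\ge\cos[\theta(\sigma_1)+\theta(\sigma_2)]$. Therefore
\begin{equation}
\theta(\sigma_1+\sigma_2)\le\theta(\sigma_1)+\theta(\sigma_2).
\label{subadd}
\end{equation}
Iterating gives $\theta(t)\le\lceil t/\sigma\rceil\,\theta(\sigma)$, and hence $\liminf_{\sigma\to0}\theta(\sigma)/\sigma\ge\theta(t)/t$ for every $t>0$. It follows that $\theta(\sigma)/\sigma$ tends to $\theta_0=\sup_t\theta(t)/t$, which lies in $(0,\infty]$. Since $\theta^2\sim2(1-w)\sim(D-2)(f_+-1)$ as $\sigma\to0$,
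\begin{equation}
f_+'(0)=\frac{\lp^2\theta_0^2}{D-2}>0,\qquad\text{and so}\qquad\nu(y)\ge\nu_+(y)\ge c\,y^2\quad(0<y\le1).
\label{slope}
\end{equation}
This gives $\dup\le2$.

For (b), note that the lower bound in \eq{uvir} samples $\nu$ at $\ell/L$, which is small even when $\ell\gg\lp$. Suppose that $V/\Vcl$ stays bounded along $\ell=\lp^{1-a}L^a$, and put $y=\ell/L=(\lp/L)^{1-a}$. Then, for all small $y$,
\begin{equation}
\nu(y)\le C\,y^D(L/\lp)^2=C\,y^{D-2/(1-a)},\qquad\text{so that}\qquad\dlow\ge D-\frac{2}{1-a}.
\end{equation}
Letting $a\to0$ shows that (C) implies $\dlow\ge D-2$. If $\dlow<D-2$, the same inequality reads $a\ge a_*$, so the ratio is unbounded for $a<a_*$. The convergence statements in (b), and part (d), follow from \eq{sandwich} by estimates given in the appendix.

Parts (a) and (b) give \eq{main}. For $D=4$ they also give $cy^2\le\nu_+(y)\le\nu(y)\le y^{2-o(1)}$, so $V_E$ has exponent two by \eq{euclid}. This proves (c). The failure for $D\ge5$ is a large one: under (P), Eqs.~(\ref{uvir}) and (\ref{slope}) give $V\ge c\,\lp^2L^{D-4}\ell^2$. The volume therefore greatly exceeds its classical value at all scales well below $(\lp^2L^{D-4})^{1/(D-2)}$, a length parametrically larger than $\lp$.

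The bounds cannot be improved. By (b), the family in \eq{family} satisfies (C) exactly when $d\ge D-2$. By (a), it violates (P) when $d>2$. For $d\le2$ it satisfies (P), for the following reason. A negative power of a positive Bernstein function, such as $1+s^{d/2}$, is completely monotone. A bounded completely monotone function of $\sigma^2$ is a positive mixture of Gaussians, and hence positive definite \cite{schoenberg}. So every value allowed by \eq{main} occurs, and neither condition can be dropped. In four dimensions, $\rho=\sigma+\lp$ obeys (P) alone, $\rho^4=\sigma^4+\lp^4$ obeys (C) alone, and $\rho^2=\sigma^2+\lp^2$ obeys both. The two conditions do allow logarithmic corrections to $\ell^2$. The Bernstein function $f_\pm=1+s+s\ln(1+1/s)$ satisfies both in $D=4$ and has $\nu_\epsilon\sim y^2\ln(1/y)$. This is why (d) has a separate hypothesis.

Let us now look at \eq{universal}. It shows that the mean of $D_{\rm eff}$ over any interval $[\ell,b\ell]$, with $b>1$ fixed, is asymptotically the mean of
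\begin{equation}
2+\frac{2\ell^2}{\ell^2+\ell_*^2}.
\label{flow}
\end{equation}
The curvature has dropped out, and the functions $f_\pm$ enter only through the scale $\ell_*$. This has no Euclidean analogue, since the shape of the crossover in \eq{euclid} depends on the whole function $f_+$. The appendix proves, more generally, that on the scale $\ell_*$ the volume element tends weakly to
\begin{equation}
\left[1+\frac43\,\ell_*^2\,\delta(\eta_{ab}X^aX^b)\right]\DM^4X .
\label{cone}
\end{equation}
The limit is Lorentz invariant, so the frame used to define the cutoff leaves no trace, and the two-dimensional part of the volume is concentrated on the light cone. The dependence on $L$ is mild. For $\kappa=1$ and $L=10^{60}\lp$ one has $\ell_*\approx20\,\lp$. By contrast, $\rho=\sigma+\lp$ has $a_*=1/3$, which for the same $L$ corresponds to a length of order $10^{20}\lp$.

Reduction to two dimensions appears in many approaches to quantum gravity, as reviewed by Carlip \cite{carlip}. For the qmetric, the closest earlier result is the Euclidean calculation of \cite{pck}, which is reviewed in \cite{dkrev,rcp}. General functions $\mathcal F$ were treated by Stargen and Kothawala \cite{sk}, who \textit{assume} $\mathcal F'(0)\ne0$; part (a) derives this from positivity. Lorentzian area and volume elements along individual geodesics, including null ones, are discussed in \cite{rcp,pesci}. We know of no earlier treatment of the integral over all boosts, which is the source of (b) and (d). Mondal \cite{mondal} studied spectral, thermodynamic and potential-based dimensions for $\sigma^2+\lp^2$ in flat space. These are different estimators, and they take different values. Two of our ideas are borrowed. The triangle inequality for the angle between states, \eq{subadd}, is the one behind the Mandelstam--Tamm speed limit \cite{mt}. That Lorentz invariance can carry Planck scale non-locality to intermediate scales is familiar from causal sets \cite{sorkin}. Note also that (P) is much weaker than a positive spectral representation, which propagators with a fundamental length can fail to have \cite{campo}.

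The special role of four dimensions is easy to see in flat spacetime with $f_\pm=1+s$, where \eq{element} becomes
\begin{equation}
\sqrt{|q|}=\left(1+\frac{\lp^2}{\sigma^2}\right)^{(D-2)/2},\qquad\sigma^2=|T^2-\mathbf X^2| .
\end{equation}
In Euclidean space the singularity $\sigma^{2-D}$ sits at a single point and is integrable for every $D$. In Minkowski spacetime it is spread over the light cone, across which $\sigma^2$ vanishes linearly. It is integrable for $D=3$, diverges logarithmically for $D=4$, and diverges as a power for $D\ge5$. The scale $L$ cuts off these divergences; without it, $V$ would be infinite for all $D\ge4$. For the family in \eq{family} the singularity is $\sigma^{d-D}$, and a power divergence is avoided exactly when $d\ge D-2$. Positivity says that the singularity cannot be milder than $\sigma^{2-D}$.

Our conclusions are statements about the qmetric and about the growth of its volume with background size, with (P) and (C) as physical inputs. In particular, (C) keeps the background fixed as $\lp\to0$, so the result for $D\ge5$ does not exclude extra dimensions of Planckian size. Within this framework, the value two no longer depends on a choice of interval or on Euclidean signature. It is the only short distance dimension that a four-dimensional spacetime can have if its correlations are positive and its mesoscopic volumes are classical.

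\paragraph*{Appendix}
Here we prove \eq{sandwich}, complete the proof of (b), and derive Eqs.~(\ref{universal}) and (\ref{cone}).

We first compare the curved diamond with a flat one. In normal coordinates $g_{ab}=\eta_{ab}+O(|X|^2)$. Fix a neighbourhood of $x'$ in which every future directed timelike curve has $T$ increasing and coordinate speed $|\DM\mathbf X/\DM T|<2$. The diamond is defined using curves in this neighbourhood. (In a strongly causal spacetime the restriction is immaterial for small $\ell$.) A timelike curve between the tips stays in $|X|\le2\ell$. For small $\ell$, every timelike vector in that set has speed below $1+\delta$, and every vector of speed below $1-\delta$ is timelike. The first fact gives $|\mathbf X|<(1+\delta)(\ell-|T|)$ on $\mathcal D_\ell$. The second shows that a point with $|X|<(1-\delta)\ell$ is joined to both tips by timelike coordinate segments. Hence
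\begin{equation}
\{|X|<(1-\delta)\ell\}\subset\mathcal D_\ell\subset\{|X|<(1+\delta)\ell\}.
\label{inclusion}
\end{equation}
Since $J(0)=1$, it follows that $\Vcl\sim c_D\ell^D$, with
\begin{equation}
c_D=\frac1D\sum_\epsilon\int_0^\infty m_\epsilon(\chi)e^{-D\chi}\DM\chi;\qquad c_4=\frac{2\pi}3 .
\end{equation}

By \eq{rho} there is a constant $C_1$ with $f_\epsilon(s)\le2+C_1s$. For $|X|\le2\ell$ and $\chi\le\Lambda-K$ this gives
\begin{equation}
|\rho n|^2=\rho^2e^{2\chi}\le2L^2e^{-2K}+4C_1\ell^2 .
\end{equation}
Choose $K$ large and $\ell_1$ small, so that for $\ell<\ell_1$ \eq{inclusion} holds and all these points satisfy $|\rho n|<L$ and $|J(\rho n)-1|\le\delta$. Integrating \eq{element} radially up to $\sigma=(1\pm\delta)\ell e^{-\chi}$ produces the two terms $H_0^{\Lambda-K}$ in \eq{sandwich}. For $\Lambda-K<\chi\le\Lambda$ we use zero as a lower bound, and $J\le\max_{|X|\le L}J$ for the upper bound. Directions with $\chi>\Lambda$ do not contribute. This proves \eq{sandwich}, with $C$ independent of $\delta$.

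To complete (b), take any $p<\min(\dlow,D-2)$, so that $\nu(y)\le Cy^p$ for $0<y\le1$. Together with $\nu_\epsilon\sim y^D/D$ at infinity, this gives
\begin{equation}
\left|\nu_\epsilon(y)-y^D/D\right|\le\delta\,y^D+C_\delta\,y^p\qquad\text{for all }y>0 .
\end{equation}
Using $m_\epsilon\le Ce^{(D-2)\chi}$ we find
\begin{align}
\left|H_0^{\Lambda-K}(z)-c_Dz^D\right|&\le C\left[\delta+e^{-2(\Lambda-K)}\right]z^D+C'_\delta\,z^pe^{(D-2-p)\Lambda},\nonumber\\
H_{\Lambda-K}^{\Lambda}(2z)&\le Ce^{-2(\Lambda-K)}z^D+C'_\delta\,z^pe^{(D-2-p)\Lambda}.
\end{align}
On the mesoscopic scale $z=e^{a\Lambda}$, the last terms divided by $z^D$ are proportional to $\exp\{[(1-a)(D-p)-2]\Lambda\}$. This tends to zero if $a>1-2/(D-p)$. In that case, letting $\Lambda\to\infty$ and then $\delta\to0$ in \eq{sandwich} gives $V/\Vcl\to1$. Taking $p$ close to $\min(\dlow,D-2)$ covers every $a>0$ when $\dlow\ge D-2$, and every $a>a_*$ otherwise.

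For (d), set $D=4$ and $\kappa_\epsilon=f_\epsilon'(0)$, and write
\begin{equation}
\nu_\epsilon(y)=\frac{y^4}4+\frac{\kappa_\epsilon y^2}2+r_\epsilon(y).
\label{split}
\end{equation}
The remainder is $o(y^2)$ at zero and $o(y^4)$ at infinity. Hence there are $R>1$ and $C_\delta$, depending on $\delta$, such that
\begin{equation}
|r_\epsilon(y)|\le\delta(y^2+y^4)+C_\delta\,y^2\,\mathbf 1_{[1/R,R]}(y).
\end{equation}
We have $m_\epsilon(\chi)e^{-2\chi}=2\pi+O(e^{-2\chi})$. Also, whatever the value of $z$, the argument $ze^{-\chi}$ lies in $[1/R,R]$ only for a range of $\chi$ of length at most $2\ln R$. Therefore, for all $z>0$,
\begin{align}
\left|H_0^{\Lambda-K}(z)-\frac{2\pi}3z^4-2\pi\kappa\Lambda z^2\right|&\le C\left[\delta+e^{-2(\Lambda-K)}\right]z^4+C\delta\Lambda z^2+C'_\delta\,z^2,\nonumber\\
H_{\Lambda-K}^\Lambda(2z)&\le Ce^{-2(\Lambda-K)}z^4+C'_\delta\,z^2 .
\end{align}
Divide by $z^4+3\kappa\Lambda z^2$. For $\Lambda$ large enough, depending only on $\delta$, both right hand sides are then $O(\delta)$ uniformly in $z$. Replacing $z$ by $(1\pm\delta)z$ changes the main terms by a factor $1+O(\delta)$. So \eq{sandwich} gives \eq{universal}.

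Finally, put $Y=X/\ell_*$. The precise meaning of \eq{cone} is that, as $\lp\to0$, the measure $\ell_*^{-4}\sqrt{|q|}\,\DM^4X$ converges to $[1+\frac43\delta(\eta_{ab}Y^aY^b)]\DM^4Y$ on continuous test functions of $Y$ with compact support. To prove this, repeat the last calculation on the set $|Y|<t$, with a continuous weight $\varphi(Y/|Y|)\ge0$ inserted. The error terms are multiplied by at most $\max\varphi$. The first term of \eq{split} gives $\int_{|Y|<t}\varphi\,\DM^4Y$ in the limit. In the second term, $\varphi$ is averaged with asymptotically uniform weight over $0<\chi<\Lambda-K$, and $Y/|Y|\to(\pm1,\omega)/2$ as $\chi\to\infty$. This term therefore tends to $(2\pi/3)t^2\langle\varphi\rangle$, where $\langle\varphi\rangle$ is the uniform average over these null directions. Direct integration gives the same value:
\begin{equation}
\frac43\int_{|Y|<t}\varphi\,\delta(\eta_{ab}Y^aY^b)\,\DM^4Y=\frac43\cdot8\pi\langle\varphi\rangle\int_0^{t/2}\frac{r\,\DM r}2=\frac{2\pi}3t^2\langle\varphi\rangle .
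\end{equation}
Linear combinations of the functions $\mathbf 1_{|Y|<t}\,\varphi$ approximate any test function uniformly on a fixed bounded set, and the measures have bounded mass on that set. This proves \eq{cone}.

\end{document}
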